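\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}
\title[The least variable commute time]{The least variable commute time is Brownian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how regular, and how short, the commute time of a reversible Markov process can be. We show that, relative to its mean, it is always larger in the convex order than the commute time of reflecting Brownian motion on an interval. This holds on a general statespace, for commutes between two sets in equilibrium, and jointly for successive commutes. In particular, the variance is at least one third of the squared mean. For simple random walk on a finite vertex-transitive graph we obtain the sharp bound $\Var T\ge\frac23\E T(\E T-1)$ for every hitting time $T$, with all cases of equality. We also solve the static network version of a minimisation problem of Jacka and Hern\'andez-Hern\'andez: among reversible chains with jump rates at most one, the commute time over a distance $n$ is stochastically smallest for the simple random walk on a path.
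\end{abstract}
\maketitle

\section{Introduction and problem motivation}
\subsection{Introduction}

Suppose that $X$ is an irreducible, reversible Markov chain on a finite set, running in continuous time. Given distinct states $x$ and $y$, write $T_{xy}$ for the time that $X$ needs to reach $y$ from $x$. Write $\Gamma$ for the commute time, that is, the time it needs to go from $x$ to $y$ and come back.

The mean of $\Gamma$ is given by the identity of Chandra et al.\ \cite{CRRST}. Jacka and Hern\'andez-Hern\'andez \cite{JH} minimised this mean, and optimised a discounted version, for one-dimensional diffusions and birth and death chains. For diffusions their optimum is reflecting Brownian motion, up to a change of space variable. They suggested that it might be a stochastic minimum, and in \cite{HJ} they proposed the study of the corresponding problem on networks.

We leave the one-dimensional setting and consider two problems about the whole law of $\Gamma$.

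\begin{problem}\label{p1}
Given $\E\Gamma$, and a convex function $\Psi$, find
\[
\inf \E\,\Psi(\Gamma),
\]
where the infimum runs over all reversible chains, with any number of states.
\end{problem}

\begin{problem}\label{p2}
Given a graph, two of its vertices and a deadline $t$, find
\[
\sup \P(\Gamma\le t),
\]
where the supremum runs over all reversible chains that move along the edges with total jump rate at most $1$.
\end{problem}

Let $\tau$ be the time that standard Brownian motion, reflected at $0$ and $1$, takes to cross $[0,1]$. Let $\xi$ be its commute time, the sum of two independent copies of $\tau$. Then
\begin{equation}\label{tau}
\E e^{-\lambda\tau}=\frac1{\cosh\sqrt{2\lambda}},\qquad \E\tau=1,\qquad \Var\tau=\frac23 .
\end{equation}
Here are our results in their simplest form.

\begin{theorem}\label{t1}
For every chain as above and every convex $\Psi:\R\to[0,\infty)$,
\[
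\E\,\Psi\Big(\frac{\Gamma}{\E\Gamma}\Big)\ \ge\ \E\,\Psi\Big(\frac{\xi}{\E\xi}\Big).
\]
In particular $\Var\Gamma\ge\frac13(\E\Gamma)^2$. Both bounds are best possible.
\end{theorem}

\begin{theorem}\label{t2}
Let $x\ne y$ be vertices of a finite, connected, vertex-transitive simple graph.
\begin{itemize}
\item[(i)] For simple random walk in continuous time, $\E\Psi(T_{xy}/\E T_{xy})\ge\E\Psi(\tau)$ for every convex $\Psi:\R\to[0,\infty)$.
\item[(ii)] For simple random walk in discrete time, the hitting time $N$ of $y$ from $x$ satisfies
\[
\Var N\ \ge\ \tfrac23\,\E N\,(\E N-1).
\]
Equality holds if and only if the graph is a single edge, or is an even cycle with $x$ and $y$ antipodal.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
For every $t$, the supremum in Problem \ref{p2} is attained by the rate-one simple random walk on a shortest path between the two vertices.
\end{theorem}

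Theorem \ref{t1} is the main result. In its full form (Theorem \ref{main}) it comes from a coupling in which the commute times of $X$ are Brownian commute times plus conditionally centred noise. That form allows a general statespace, sets in place of the points $x$ and $y$, and additive costs.

\subsection{Problem motivation}
The problem of \cite{JH} comes from simulated tempering (see \cite{ARR}), where one wants the temperature to make round trips between its extreme values. A one-dimensional model is only an approximation here, because the temperature on its own is not Markov. The pair (configuration, temperature) is Markov, and the extreme temperatures correspond to two large sets of states. Our results on variability apply directly to this pair whenever its kernel is reversible.

Problem \ref{p1} also asks how good a clock can be made from a system in thermal equilibrium. Pietzonka and Coghi \cite{PC} showed that, if the ticks are specified transitions of an equilibrium jump process, then the squared coefficient of variation of the time between ticks is at least $\frac12$. A counter of round trips has a memory and is not covered by that bound. For such a counter the sharp constant is $\frac13$.

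Without reversibility, the least variable passage time of a chain with a given number of states is Erlang (Aldous and Shepp \cite{AS} for the variance, O'Cinneide \cite{OC} for the convex order). These bounds disappear as the number of states grows. For simple random walk on $n$ vertices, Chiclana \cite{Ch} proved that $\Var N+\E N\ge(\E N)^2/(1+\log n)$ for every hitting time $N$, and the logarithm is necessary; see also \cite{GN} for return times. The closest earlier result that we know is due to Aldous \cite{A}. For vertex-transitive graphs he bounded $\Var N/(\E N)^2$ below, with limiting constant $(e-2)/(e-1)\approx0.418$ as $\E N\to\infty$. Theorem \ref{t2} gives the sharp constant and identifies the extremal law.

Theorem \ref{t3} belongs with the bounds of Carne \cite{Ca} and Varopoulos \cite{Va} on transition probabilities, and those of Vir\'ag \cite{Vi} on hitting times. It gives an exact comparison of distribution functions.

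Our proofs use several known ideas. Projection onto the hitting probability, or committor, is known to preserve mean transition rates \cite{BS,LV}. The replacement of edges by intervals goes back to \cite{Va}, and the combination of forward and backward martingales to \cite{LZ}. The factorisation in Lemma \ref{schur} is a step familiar from the synthesis of transmission-line circuits \cite{Ri}.

Section \ref{notation} sets up notation and a Brownian clock. Section \ref{variability} treats Problem \ref{p1}, Section \ref{network} treats Problem \ref{p2}, and Section \ref{discrete} deals with discrete time. Section \ref{examples} contains examples. The longer proofs are collected in the appendix.

\section{Notation and some general formulae}\label{notation}

Let $P$ be an ergodic Markov kernel on a standard Borel space, reversible with respect to a probability measure $\pi$. Let $Y$ be the corresponding discrete-time chain. The process $X$ stays at $Y_k$ for a time $e_k$, where the $e_k$ are independent unit exponential variables. Every ergodic reversible jump process with bounded rates has this form, after a change in the unit of time.

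Fix disjoint sets $A$ and $B$ of positive measure. After discarding a null set, we may assume that both are visited infinitely often, almost surely, from every starting point. Put
\[
H_A=\min\{k\ge0:Y_k\in A\},\qquad h(x)=\P_x(H_B<H_A),\qquad \delta(x,y)=|h(y)-h(x)|,
\]
with $H_B$ defined similarly. Then $h=0$ on $A$, $h=1$ on $B$, and $Ph=h$ elsewhere. Since $\int(Ph-h)\diff\pi=0$, and $\int h(h-Ph)\diff\pi$ is the Dirichlet energy of $h$, we may define
\begin{equation}\label{cap}
c=\int_APh\diff\pi=\int_BP(1-h)\diff\pi=\frac12\iint\delta(x,y)^2\,\pi(\diff x)P(x,\diff y).
\end{equation}

Under $\P$, with no subscript, $(Y_k)_{k\in\Z}$ is the two-sided stationary chain.

\begin{definition}
An integer $k$ is an \emph{$A$-epoch} if $Y_k\in A$ and the last visit to $A\cup B$ before time $k$ was to $B$. We define $B$-epochs symmetrically. The two types alternate, and we list all epochs as
\[
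\cdots<K_{-1}<K_0\le0<K_1<\cdots .
\]
We write $\U$ for the event that $K_0$ is an $A$-epoch.
\end{definition}

By reversibility, the probability that $0$ is an $A$-epoch and $Y_0\in\diff x$ is $\one_A(x)Ph(x)\pi(\diff x)$. So each type of epoch has probability $c>0$. We set
\[
m=\frac1{2c}.
\]
Let $\P^A$ and $\P^B$ be $\P$ conditioned on $0$ being an $A$-epoch and a $B$-epoch respectively, and let $\P^0=\frac12(\P^A+\P^B)$. Under $\P^A$, the future is the chain started from the equilibrium measure $c^{-1}\one_APh\,\pi$. If $A$ is a single point, it is simply the chain started there.

For measurable $f\ge0$ define
\[
N_j=K_{j+1}-K_j,\qquad T_j(f)=\sum_{K_j\le k<K_{j+1}}f(Y_k)e_k,\qquad \Gamma_j(f)=T_{2j}(f)+T_{2j+1}(f).
\]
Thus $T_j(f)$ and $\Gamma_j(f)$ are the integrals of $f(X_t)$ over a crossing and over a commute. We omit $f$ when $f\equiv1$.

We now attach a second clock to the chain. For $\lambda>0$ put $\kappa=\sqrt{2\lambda}$ and
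\[
\omega_\lambda(\delta)=\frac{\kappa\delta}{\sinh\kappa\delta},\qquad
\Phi_x(\lambda)=\int P(x,\diff y)\big(\kappa\delta(x,y)\coth\kappa\delta(x,y)-1\big),
\]
with values at $\delta=0$ given by continuity. The expansions
\[
\frac z{\sinh z}=\prod_{j\ge1}\Big(1+\frac{z^2}{j^2\pi^2}\Big)^{-1},\qquad
z\coth z-1=\sum_{j\ge1}\frac{2z^2}{z^2+j^2\pi^2}
\]
show that $\lambda\mapsto\omega_\lambda(\delta)$ is the Laplace transform of a non-negative random variable, and that $\Phi_x$ is the Laplace exponent of a subordinator.

\begin{definition}\label{marks}
Given $Y$, let the pairs $(e_k,V_k)$ and the variables $U_k$ all be independent, with $e_k$ unit exponential and
\[
\E[e^{-\lambda V_k}\mid Y,e_k]=e^{-e_k\Phi_{Y_k}(\lambda)},\qquad
\E[e^{-\lambda U_k}\mid Y]=\omega_\lambda\big(\delta(Y_k,Y_{k+1})\big).
\]
We call $(Y_k,e_k,V_k,U_k)_k$ the \emph{marked chain}, and set
\[
\tau_j=\sum_{K_j\le k<K_{j+1}}(V_k+U_k),\qquad \xi_j=\tau_{2j}+\tau_{2j+1}.
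\]
\end{definition}

\begin{remark}
To picture this clock, replace each possible step $x\to y$ by an interval of length $\delta(x,y)$ and let a Brownian motion travel along the intervals. Then $V_k$ is the time spent in excursions from $Y_k$, and $U_k$ is the time taken to traverse the next interval. The proofs use only Definition \ref{marks}.
\end{remark}

\begin{lemma}\label{palm}
Let $\vartheta_k$ denote the shift of the marked chain by $k$. Then $\vartheta_{K_1}$ carries $\P^A$ to $\P^B$, and $\P^B$ to $\P^A$. For non-negative functions $F$ and $\Upsilon$ of the marked chain,
\begin{equation}\label{palm1}
\E\big[\Upsilon\,(F\circ\vartheta_{K_0});\,\U\big]=c\,\E^A\Big[F\sum_{0\le k<K_1}\Upsilon\circ\vartheta_k\Big].
\end{equation}
The same holds with $\U^c$ and $\E^B$ in place of $\U$ and $\E^A$.
\end{lemma}

\begin{proof}
The map $\vartheta_{K_1}$ is the first-return map of the shift to $\{K_0=0\}$. It therefore preserves $\P^0$, and it exchanges the two types of epoch. For \eqref{palm1}, split the left side according to the value $-k$ of $K_0$ and use stationarity.
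\end{proof}

In particular, crossings form a stationary sequence under $\P^0$, and commutes form one under $\P^A$. Also $\E^0T_0=m$ and $\E^A\Gamma_0=2m$.

For the one-sided marked chain put $Z_n=\sum_{0\le k<n}(V_k+U_k)$. On $\{H_A<H_B\}$ let $L$ be the last visit to $A$ before $H_B$, and write
\[
D=Z_L+V_L,\qquad R=Z_{H_B}-D .
\]

\begin{lemma}\label{formulae}
Let $a=h(x)$, $\kappa=\sqrt{2\lambda}$ and $\kappa'=\sqrt{2\lambda'}$, where $\lambda,\lambda'>0$. Then
\begin{align}
\E_x\big[e^{-\lambda Z_{H_B}}\big]&=\frac{\cosh\kappa a}{\cosh\kappa},\label{f1}\\
\E_x\big[e^{-\lambda D-\lambda'R};\,H_A<H_B\big]&=\frac{\sinh\kappa(1-a)}{\kappa\cosh\kappa}\cdot\frac{\kappa'}{\sinh\kappa'}.\label{f2}
\end{align}
The same formulae hold when $A$ is exchanged with $B$, and $a$ with $1-a$.
\end{lemma}

\section{The variability problem}\label{variability}

\begin{theorem}\label{main}
Suppose that $f\ge0$ and $\pi(f)<\infty$.
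\begin{itemize}
\item[(i)] Under $\P^0$ the variables $(\tau_j)_{j\in\Z}$ are independent copies of $\tau$, and
\[
\E^0\big[T_j(f)\mid \tau_i,\ i\in\Z\big]=m\,\pi(f)\,\tau_j .
\]
\item[(ii)] Under $\P^A$ the variables $(\xi_j)_{j\in\Z}$ are independent copies of $\xi$, and
\[
\E^A\big[\Gamma_j(f)\mid \xi_i,\ i\in\Z\big]=m\,\pi(f)\,\xi_j .
\]
\end{itemize}
\end{theorem}

The reason is as follows. Inspect the process at a typical real time, and measure the crossing in progress on the Brownian clock. Its length then has the size-biased law of $\tau$, whatever the current state may be. This comes down to the addition formula for $\sinh$.

Conditional Jensen's inequality now gives the solution of Problem \ref{p1}.

\begin{corollary}\label{convex}
Let $\mu=m\,\pi(f)$. For every $n\ge1$ and every convex $\Psi:\R^n\to[0,\infty)$,
\begin{align}
\E^0\Psi\big(T_0(f),\dots,T_{n-1}(f)\big)&\ge\E\Psi(\mu\tau_0,\dots,\mu\tau_{n-1}),\label{c1}\\
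\E^A\Psi\big(\Gamma_0(f),\dots,\Gamma_{n-1}(f)\big)&\ge\E\Psi(\mu\xi_0,\dots,\mu\xi_{n-1}),\label{c2}
\end{align}
where the variables on the right are independent copies of $\tau$ and $\xi$ respectively. In particular,
\[
\Var^A(\Gamma_0+\dots+\Gamma_{n-1})\ge\tfrac n3\,(\E^A\Gamma_0)^2 .
\]
\end{corollary}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}(i)]
Take $A=\{x\}$, $B=\{y\}$, $f\equiv1$ and $n=1$. Then \eqref{c2} is the inequality of Theorem \ref{t1}; its sharpness is shown in Example \ref{path}.

Under $\P^0$, the law of $T_0$ is the equal mixture of the laws of $T_{xy}$ and $T_{yx}$. On a vertex-transitive graph these two laws coincide. Indeed, the resolvent kernel $g_\lambda$ is symmetric and constant on the diagonal, and $\E e^{-\lambda T_{xy}}=g_\lambda(x,y)/g_\lambda(y,y)$. So \eqref{c1} gives Theorem \ref{t2}(i).
\end{proof}

The result is not confined to jump processes. Let $(X_t)_{t\in\R}$ be a stationary, ergodic, reversible Markov process with c\`adl\`ag paths in a Polish space. Let $A$ and $B$ be open sets of positive measure with disjoint closures. An $A$-epoch is now a time of the form $\inf\{s>r:X_s\in A\}$ with $X_r\in B$, and $B$-epochs are defined symmetrically. Epochs alternate and, since paths are c\`adl\`ag, they do not accumulate.

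Let $c$ be the mean number of $A$-epochs per unit time, and put $m=1/(2c)$. Let $\P^A$, $\P^B$ and $\P^0$ be the Palm measures of the $A$-epochs, of the $B$-epochs and of all epochs. Let $T_j$ be the gaps between epochs, and $\Gamma_j=T_{2j}+T_{2j+1}$.

\begin{theorem}\label{general}
If $c<\infty$ then \eqref{c1} and \eqref{c2} hold for $X$, with $f\equiv1$ and $\mu=m$.
\end{theorem}

This applies, for example, to the transitions of a reversible Langevin diffusion in $\R^d$ between two regions.

\section{The network problem}\label{network}

In this section $P$ is a reversible transition matrix on a countable set, and the reversible measure may be infinite. Again $X$ has generator $P-I$; this covers every reversible chain with total jump rates at most $1$. Distances are measured in the graph of possible transitions.

Let $T^{(n)}$ and $\Gamma^{(n)}$ be the crossing time and the commute time of the rate-one simple random walk on the path $\{0,\dots,n\}$. Equivalently, $T^{(n)}$ is the exit time from $(-n,n)$ of the rate-one simple random walk on $\Z$, started at $0$.

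\begin{theorem}\label{fast}
\leavevmode
\begin{itemize}
\item[(i)] Let $B$ be a set at distance at least $n\ge1$ from a state $x$. Let $\Gamma\le\infty$ be the time of the first return to $x$ after hitting $B$. Then
\[
\P_x(\Gamma\le t)\le\P(\Gamma^{(n)}\le t)\qquad\text{for all }t\ge0.
\]
\item[(ii)] Let $X$ be the rate-one simple random walk on a locally finite vertex-transitive graph, finite or infinite. If $x$ and $y$ are at distance $n\ge1$, then
\[
\P(T_{xy}\le t)\le\P(T^{(n)}\le t)\qquad\text{for all }t\ge0.
\]
\end{itemize}
\end{theorem}

Theorem \ref{t3} is part (i) with $B=\{y\}$. Part (ii) is a maximal inequality of Carne--Varopoulos type. It is an equality for antipodal points of the cycle of length $2n$.

\section{The discrete-time case}\label{discrete}

We return to the setting of Section \ref{notation} and count steps. A bound of the form $\Var N\ge\text{const}\cdot(\E N)^2$ now fails, since $N$ can be deterministic. The coupling gives the exact correction.

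\begin{theorem}\label{steps}
Let $S=N_0+\dots+N_{n-1}$, considered either under $\P^0$ with any $n\ge1$, or under $\P^A$ with $n$ even. Then $\E S=nm$ and
\[
\Var S\ \ge\ \tfrac23\,n\,m(m-1).
\]
Equality holds if and only if $\delta(Y_0,Y_1)$ is $\P$-almost surely constant.
\end{theorem}

In the case of equality, $h(Y)$ is a reflecting simple random walk on a set $\{0,\delta,2\delta,\dots,1\}$.

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
As in continuous time, the hitting times in the two directions have the same law. So the inequality is Theorem \ref{steps} with $n=1$.

Equality holds exactly when $h$ changes by the same amount $\delta>0$ across every edge. This is so in the two cases listed. Conversely, suppose it is so. At each vertex other than $x$ and $y$ the function $h$ is harmonic, so half of the neighbours lie above that vertex and half below. Hence $h$ vanishes only at $x$ and equals $1$ only at $y$. If $\delta=1$ there are no other vertices. If $\delta<1$, a neighbour of $x$ has only $x$ below it, and so has degree $2$. The graph is then a cycle, and both arcs from $x$ to $y$ have length $1/\delta$.
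\end{proof}

\section{Examples and some concluding remarks}\label{examples}

\begin{example}\label{path}
For the path $\{0,\dots,n\}$ we have $m=n^2$, and equality holds in Theorem \ref{steps}. We have $\E e^{-\lambda T^{(n)}}=1/\cosh n\eta$, where $\cosh\eta=1+\lambda$. It follows that $\Gamma^{(n)}/n^2$ converges in law to $\xi$, and that $\E e^{\gamma\Gamma^{(n)}/n^2}\to\E e^{\gamma\xi}$ for every $\gamma<\pi^2/8$. So the bounds of Theorem \ref{t1} are approached, for instance for every continuous $\Psi$ of polynomial growth.
\end{example}

\begin{example}
Consider simulated or parallel tempering with any ergodic reversible kernel. Let $A$ and $B$ be the sets on which a given replica is at the lowest and at the highest temperature. Suppose that, in equilibrium, a round trip takes $M$ steps on average. By Theorem \ref{steps}, the number of steps needed for $k$ round trips has variance at least $kM(M-2)/3$. This holds for any target, ladder and weights, and needs no assumption on mixing within a temperature.
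\end{example}

\begin{example}
Other choices of $\Psi$ in Corollary \ref{convex} give sharp bounds that do not involve the size of the statespace. For the discounted criterion of \cite{JH}, with discount rate $\alpha(\cdot)$,
\[
\E^Ae^{-\Gamma_0(\alpha)}\ge\cosh^{-2}\sqrt{2m\,\pi(\alpha)}.
\]
Also $\E^0e^{\gamma T_0}=\infty$ for $\gamma\ge\pi^2/(8m)$. Finally, the choice $\Psi(u)=(\varepsilon-u/m)^+$ gives
\[
\P^0(T_0\le\varepsilon m)\ge\varepsilon^{-1}\E(\varepsilon-\tau)^+=\exp\Big(-\frac{1+o(1)}{2\varepsilon}\Big)\qquad\text{as }\varepsilon\downarrow0.
\]
\end{example}

\begin{example}
Reversibility is needed. A chain that rotates at unit rate around a cycle of length $n$ has $\Var\Gamma=(\E\Gamma)^2/n$. It is also necessary to include both directions: a long birth and death chain with constant upward drift has a concentrated upward crossing time.
\end{example}

\begin{example}
In Theorem \ref{fast}(i) the point $x$ cannot be replaced by a set with its equilibrium measure. Join $b$ to $a$ by a path of $n$ unit conductances. Join $b$ to $a'$ by a path with successive conductances $1,K,\dots,K^{n-1}$. Take $A=\{a,a'\}$ and $B=\{b\}$, and let $K\to\infty$. The equilibrium mass of $a$ tends to $1/(n+1)$, so the limiting probability of a commute in $2n$ steps is at least $2^{-n}/(n+1)$. For $n\ge5$ this exceeds the value $4^{1-n}$ for the path, and the comparison fails for small $t$.
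\end{example}

\begin{remark}
We have proved Theorem \ref{fast} only in continuous time and for conductances fixed in advance. We do not treat the dynamic network problem, in which conductances are chosen as the vertices are first visited.
\end{remark}

\appendix
\section{Appendix: proofs}

\begin{proof}[Proof of Lemma \ref{formulae}]
Let $g$ solve $g''=\kappa^2g$ on $[0,1]$. For $a,b\in[0,1]$ and $\delta=|b-a|$, the addition formula gives
\[
\omega_\lambda(\delta)\,g(b)=\kappa\delta\coth(\kappa\delta)\,g(a)+(b-a)\,g'(a).
\]
Put $u=g\circ h$. Since $\E_x[e^{-\lambda V_0}\mid Y]=(1+\Phi_x(\lambda))^{-1}$, integration against $P(x,\diff y)$ yields
\begin{equation}\label{onestep}
\E_x\big[e^{-\lambda Z_1}u(Y_1)\big]=u(x)+\frac{g'(h(x))\,(Ph-h)(x)}{1+\Phi_x(\lambda)}.
\end{equation}
The last term vanishes outside $A\cup B$.

Take $g(a)=\cosh\kappa a$. Then the last term vanishes on $A$ as well, so $e^{-\lambda Z_k}u(Y_k)$, stopped at $H_B$, is a bounded martingale. This proves \eqref{f1}.

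Take $g(a)=\sinh\kappa a$ and stop at $H_A\wedge H_B$. This gives
\begin{equation}\label{f3}
\E_x\big[e^{-\lambda Z_{H_B}};\,H_B<H_A\big]=\frac{\sinh\kappa h(x)}{\sinh\kappa}.
\end{equation}

Finally take $g(a)=\sinh\kappa(1-a)/(\kappa\cosh\kappa)$, for which $g(1)=0$ and $g'(0)=-1$. Summing \eqref{onestep} along the path up to $H_B$, we obtain
\begin{equation}\label{f4}
g(h(x))=\E_x\sum_{k<H_B}e^{-\lambda Z_k}\,\frac{\one_A(Y_k)\,Ph(Y_k)}{1+\Phi_{Y_k}(\lambda)}.
\end{equation}
Now decompose the left side of \eqref{f2} according to the value $k$ of $L$. The result is the right side of \eqref{f4}, with $Ph(v)$ replaced, for $v\in A$, by
\[
\int P(v,\diff y)\,\omega_{\lambda'}(h(y))\,\E_y\big[e^{-\lambda'Z_{H_B}};\,H_B<H_A\big].
\]
By \eqref{f3} this integral equals $Ph(v)\,\kappa'/\sinh\kappa'$, which proves \eqref{f2}. Exchanging $A$ and $B$ replaces $h$ by $1-h$ and leaves the marks unchanged.
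\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the law of the $\tau_j$.} By \eqref{f1} and \eqref{tau}, a crossing started at any point of $A$, or of $B$, has the law of $\tau$ on the Brownian clock. By the strong Markov property, $(\tau_j)_{j\ge0}$ are independent copies of $\tau$ under both $\P^A$ and $\P^B$. Lemma \ref{palm} extends this to all $j\in\Z$.

\smallskip
\emph{Step 2: the view from a typical real time.} Let $\P^*$ be the probability measure with density $e_0$ with respect to $\P$. Under $\P^*$, the joint law of $Y$, the $U_k$ and the $V_k$ with $k\ne0$ is unchanged. Given all of these, $V_0$ has Laplace transform
\[
\int_0^\infty se^{-s}e^{-s\Phi_{Y_0}(\lambda)}\diff s=\big(1+\Phi_{Y_0}(\lambda)\big)^{-2}.
\]
We may therefore write $V_0=V_0^++V_0^-$, where the summands are conditionally independent and each has the conditional law that $V_0$ has under $\P$. Consider the forward and backward sequences
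\[
(Y_0,V_0^+,U_0,Y_1,V_1,U_1,\dots),\qquad (Y_0,V_0^-,U_{-1},Y_{-1},V_{-1},U_{-2},\dots).
\]
Given $Y_0=x$ they are independent. By reversibility and the symmetry of $\delta$, each has the law of $(Y_0,V_0,U_0,Y_1,\dots)$ under $\P_x$. Hats will denote quantities computed from the backward sequence, and $Z$ is now computed from the forward one.

We have $\U=\{\hat H_A<\hat H_B\}$. On this event $K_0=-\hat L$ and $K_1=H_B$, so
\[
\tau_0=\hat D+Z_{H_B}.
\]
Put $(\hat D_0,\hat R_0)=(\hat D,\hat R)$. Restart the backward sequence when it first hits $B$, again when it next hits $A$, and so on. Let $(\hat D_i,\hat R_i)$ be the pair $(D,R)$ for the $i$th restarted sequence, with $A$ and $B$ exchanged when $i$ is odd. The backward sequence makes its last exits from $A$ and $B$ at the epochs $K_0,K_{-1},\dots$, so
\[
\tau_{-i}=\hat R_{i-1}+\hat D_i\qquad(i\ge1).
\]

Condition on $Y_0=x$ and on $\U$. By \eqref{f2} and the strong Markov property, $\hat D_0,\hat R_0,\hat D_1,\hat R_1,\dots$ are independent. Each $\hat R_i$ has transform $\kappa/\sinh\kappa$, and for $i\ge1$ each $\hat D_i$ has transform $\kappa^{-1}\tanh\kappa$. The product of these transforms is $1/\cosh\kappa$, so $\tau_{-1},\tau_{-2},\dots$ are independent copies of $\tau$. As in Step 1, $\tau_1,\tau_2,\dots$ are independent copies of $\tau$, independent of $Z_{H_B}$. The same reasoning applies on $\U^c$. We conclude:
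\begin{equation}\label{indep}
\begin{gathered}
\text{under $\P^*$, the $\tau_j$ with $j\ne0$ are independent copies of $\tau$,}\\
\text{and are independent of $(Y_0,\one_\U,\tau_0)$.}
\end{gathered}
\end{equation}

With $a=h(x)$, formulae \eqref{f1} and \eqref{f2} give
\begin{align*}
\E^*\big[e^{-\lambda\tau_0};\,\U\mid Y_0=x\big]&=\frac{\sinh\kappa(1-a)\,\cosh\kappa a}{\kappa\cosh^2\kappa},\\
\E^*\big[e^{-\lambda\tau_0};\,\U^c\mid Y_0=x\big]&=\frac{\sinh\kappa a\,\cosh\kappa(1-a)}{\kappa\cosh^2\kappa}.
\end{align*}
Their sum does not depend on $x$:
\begin{equation}\label{key}
\E^*\big[e^{-\lambda\tau_0}\mid Y_0=x\big]=\frac{\sinh\kappa}{\kappa\cosh^2\kappa}
=-\frac{\diff}{\diff\lambda}\,\frac1{\cosh\kappa}=\E\big[\tau e^{-\lambda\tau}\big].
\end{equation}
So under $\P^*$ the variable $\tau_0$ has the size-biased law of $\tau$ and is independent of $Y_0$, which has law $\pi$.

\smallskip
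\emph{Step 3: conclusion.} Let $(\sigma_j)_{j\in\Z}$ be independent copies of $\tau$, and let $F$ be a non-negative measurable function of a sequence. Apply Lemma \ref{palm} with $\Upsilon=f(Y_0)e_0$, and then \eqref{indep} and \eqref{key}:
\[
2c\,\E^0\big[T_0(f)F((\tau_j)_j)\big]=\E^*\big[f(Y_0)F((\tau_j)_j)\big]=\pi(f)\,\E\big[\sigma_0F((\sigma_j)_j)\big].
\]
By Step 1 this is (i) for $j=0$. Stationarity gives it for all $j$.

For (ii), Lemma \ref{palm} gives
\begin{align*}
c\,\E^A\big[\Gamma_0(f)F((\xi_j)_j)\big]
&=c\,\E^A\big[T_0(f)F((\tau_{2j}+\tau_{2j+1})_j)\big]+c\,\E^B\big[T_0(f)F((\tau_{2j-1}+\tau_{2j})_j)\big]\\
&=\E^*\big[f(Y_0)F((\tau_{2j}+\tau_{2j+1})_j);\,\U\big]\\
&\qquad+\E^*\big[f(Y_0)F((\tau_{2j-1}+\tau_{2j})_j);\,\U^c\big].
\end{align*}
By \eqref{indep}, the last term is unchanged if $\tau_j$ and $\tau_{-j}$ are exchanged for every $j$ while keeping the order of the sums in $F$; more precisely, given $(Y_0,\one_\U,\tau_0)$, the sequences $(\tau_{2j-1}+\tau_{2j})_j$ and $(\tau_{2j}+\tau_{2j+1})_j$ have the same law. The two terms therefore combine, and their sum is
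\[
\pi(f)\,\E\big[\sigma_0F((\sigma_{2j}+\sigma_{2j+1})_j)\big]
=\tfrac12\pi(f)\,\E\big[(\sigma_0+\sigma_1)F((\sigma_{2j}+\sigma_{2j+1})_j)\big].
\]
Since $m=1/(2c)$, this is (ii) for $j=0$, and hence for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $\varepsilon=1/i$, $i\ge1$, consider the skeleton $(X_{k\varepsilon})_{k\in\Z}$. It is reversible. It is also ergodic, because the semigroup is self-adjoint, so that a function fixed at time $\varepsilon$ is fixed at all times. Label its objects from Section \ref{notation} with $\varepsilon$.

Between an $A$-epoch and the next epoch, $X$ avoids $B$. Since $A$ is open and paths are right-continuous, $X$ spends an interval of time in $A$ arbitrarily soon after each $A$-epoch. The same holds with $A$ and $B$ exchanged. Hence, on bounded time intervals, the epochs of the skeleton (multiplied by $\varepsilon$) converge one for one to those of $X$.

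Between two $A$-epochs of the skeleton there is an $A$-epoch of $X$. So the number of the former in $[0,1)$ exceeds the number of the latter by at most $1$. Almost surely $0$ and $1$ are not epochs of $X$. Summing over $A$-epochs in $[0,1)$ and using dominated convergence, we get
\[
\varepsilon^{-1}c_\varepsilon\,\E^A_\varepsilon F(\varepsilon N^\varepsilon_0,\dots,\varepsilon N^\varepsilon_{n-1})\longrightarrow c\,\E^AF(T_0,\dots,T_{n-1})
\]
for every $n$ and every bounded continuous $F$, and likewise for $B$.

Taking $F\equiv1$ shows that $\varepsilon m_\varepsilon\to m$. The Palm inversion formula gives $\E^A\Gamma_0=\E^B\Gamma_0=2m$. So the rescaled crossing lengths converge in law, and the mean commute lengths converge. The convergence therefore extends to Lipschitz $F$. Moreover, under either Palm measure,
\[
\E\,|\varepsilon T_j^\varepsilon-\varepsilon N_j^\varepsilon|\le\varepsilon\sqrt{2m_\varepsilon}\longrightarrow0 .
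\]
Corollary \ref{convex} for the skeleton now gives \eqref{c1} and \eqref{c2} for $X$ when $\Psi$ is also Lipschitz. Every non-negative convex function is an increasing limit of non-negative Lipschitz convex functions, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steps}]
Expectations are taken under the chosen measure, $\P^0$ or $\P^A$. By Lemma \ref{palm}, for $g\ge0$,
\begin{equation}\label{kac}
\E\sum_{0\le k<S}g(Y_k,Y_{k+1})=nm\iint g(x,y)\,\pi(\diff x)P(x,\diff y).
\end{equation}
In particular $\E S=nm$. We may assume that $\Var S<\infty$. Put
\[
T=\sum_{j=0}^{n-1}T_j,\qquad W=\sum_{j=0}^{n-1}\tau_j,\qquad \bar W=\E[W\mid Y].
\]
Then $\E[T\mid Y]=S$. By Theorem \ref{main}, $\Var W=2n/3$ and $\Cov(T,W)=2nm/3$.

Write $\delta_k=\delta(Y_k,Y_{k+1})$ and $a_p(x)=\int P(x,\diff y)\delta(x,y)^p$. The expansions
\[
z\coth z=1+\frac{z^2}3-\frac{z^4}{45}+\cdots,\qquad \log\frac z{\sinh z}=-\frac{z^2}6+\frac{z^4}{180}+\cdots
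\]
give the conditional moments
\begin{gather*}
\E[V_k\mid Y]=\Cov(e_k,V_k\mid Y)=\tfrac23a_2(Y_k),\qquad \Var(V_k\mid Y)=\tfrac49a_2(Y_k)^2+\tfrac8{45}a_4(Y_k),\\
\E[U_k\mid Y]=\tfrac13\delta_k^2,\qquad \Var(U_k\mid Y)=\tfrac2{45}\delta_k^4 .
\end{gather*}
By \eqref{cap}, $\pi(a_2)=1/m$. By Jensen's inequality, $\pi(a_2^2)\ge m^{-2}$ and $\pi(a_4)\ge m^{-2}$. So \eqref{kac} gives
\[
\E\Cov(T,W\mid Y)=\frac{2n}3,\qquad
\E\Var(W\mid Y)=nm\Big(\frac49\pi(a_2^2)+\frac29\pi(a_4)\Big)\ge\frac{2n}{3m}.
\]
It follows that $\Cov(S,\bar W)=\frac{2n}3(m-1)$ and $\Var\bar W\le\frac{2n}3(1-\frac1m)$. Therefore
\[
0\le\Var(S-m\bar W)\le\Var S-\tfrac{4n}3m(m-1)+\tfrac{2n}3m(m-1),
\]
which is the required inequality.

Equality forces $\pi(a_4)=\pi(a_2)^2$, so that $\delta_0$ is almost surely constant. Conversely, if $\delta_0$ is constant then $\delta_0^2=1/m$ and $\bar W=S/m$. In that case $\Var S<\infty$, and every inequality above is an equality.
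\end{proof}

For Theorem \ref{fast} we need one more lemma. For $\lambda>0$ define $\eta>0$, $\zeta$ and $z$ by
\[
\cosh\eta=1+\lambda,\qquad \zeta=e^{-\eta},\qquad z=\frac1{1+\lambda}=\frac{2\zeta}{1+\zeta^2}.
\]
We also let $\zeta$ range over the open unit disc. Let $\C$ be the class of analytic functions on the disc that have positive real part and are real on $(-1,1)$. This class is closed under sums, reciprocals and geometric means. By the Herglotz representation, $p\in\C$ if and only if
\begin{equation}\label{herglotz}
p(\zeta)=\int\frac{(1-\zeta^2)\,\nu(\diff s)}{1-2s\zeta+\zeta^2}=\rho(\zeta)\int\frac{\nu(\diff s)}{1-sz},\qquad \rho(\zeta)=\frac{1-\zeta^2}{1+\zeta^2},
\end{equation}
for some finite non-zero positive measure $\nu$ on $[-1,1]$. Since $\rho=z\sinh\eta$, it follows that
\begin{equation}\label{cm}
\frac{p}{\sinh\eta}=\int\frac{\nu(\diff s)}{\lambda+1-s}\quad\text{is completely monotone in $\lambda$, for every $p\in\C$.}
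\end{equation}
Recall that the completely monotone functions are the Laplace transforms of positive measures on $[0,\infty)$, and are closed under products.

\begin{lemma}\label{schur}
Let $\ell\ge2$ be an integer and put $w_\ell=(1-\zeta^\ell)/(1+\zeta^\ell)$. Suppose that $w\in\C$, that $w\le1$ on $(0,1)$, and that $w=1+O(\zeta^\ell)$ at $0$. Then $(w^2-w_\ell^2)/\lambda$ is completely monotone in $\lambda$.
\end{lemma}

\begin{proof}
The function $(1-w)/(1+w)$ maps the disc to itself and vanishes to order at least $\ell$ at $0$. By Schwarz's lemma it equals $\zeta^\ell b(\zeta)$, where $b$ is analytic, real on $(-1,1)$, and $|b|\le1$. If $b\equiv1$ then $w=w_\ell$ and there is nothing to prove. The case $b\equiv-1$ is excluded because $w\le1$ on $(0,1)$. Otherwise $|b|<1$, and
\[
q=\frac{1-b}{1+b}\in\C,\qquad r=\frac1{w_\ell^{-1}+q}\in\C,\qquad w=\frac{w_\ell+q}{1+w_\ell q}.
\]
Hence
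\[
w-w_\ell=\frac{q(1-w_\ell^2)}{1+w_\ell q}=qr\,\frac{1-w_\ell^2}{w_\ell}=\frac{2qr}{\sinh\ell\eta}.
\]
Since $\sinh^2\eta=\lambda(\lambda+2)$, we obtain
\[
\frac{w^2-w_\ell^2}\lambda=\frac{w+w_\ell}{\sinh\eta}\cdot\frac q{\sinh\eta}\cdot\frac r{\sinh\eta}\cdot\frac{2(\lambda+2)\sinh\eta}{\sinh\ell\eta}.
\]
The first three factors are completely monotone by \eqref{cm}. Factorising the Chebyshev polynomial $\sinh\ell\eta/\sinh\eta$, we see that the fourth equals
\[
2^{2-\ell}(\lambda+2)\prod_{j=1}^{\ell-1}\frac1{\lambda+\beta_j},\qquad \beta_j=1-\cos\frac{j\pi}\ell\in(0,2).
\]
This too is completely monotone, because $(\lambda+2)/(\lambda+\beta_1)=1+(2-\beta_1)/(\lambda+\beta_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
The function $j\mapsto\cosh j\eta$ satisfies $(P-I)u=\lambda u$ on $\{0,\dots,n-1\}$ for the walk on the path. Therefore
\[
\psi_n:=\E e^{-\lambda T^{(n)}}=\frac1{\cosh n\eta}=\frac{1-w_n^2}{1+w_n^2},\qquad
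\E e^{-\lambda\Gamma^{(n)}}=\psi_n^2=1-w_{2n}^2 .
\]

(i) Let $G=\sum_kP^k(x,x)z^k$, and let $G_B$ be the same series for the chain killed on $B$. Both kernels are self-adjoint contractions. So the spectral theorem and \eqref{herglotz} show that $\rho G$ and $\rho G_B$ extend to elements of $\C$. Hence
\[
w=\sqrt{(\rho G_B)\cdot(\rho G)^{-1}}\in\C .
\]
Let $\varphi=\E_xe^{-\lambda\Gamma}$. As a function of $z$, this is the generating function of the number of steps in the commute, so $\varphi=O(z^{2n})$. Splitting each loop at $x$ that visits $B$ at the end of its first commute, we get $G=G_B+\varphi G$. Thus $w^2=1-\varphi$, and Lemma \ref{schur} applies with $\ell=2n$. It shows that
\[
\int_0^\infty e^{-\lambda t}\big[\P(\Gamma^{(n)}\le t)-\P_x(\Gamma\le t)\big]\diff t=\frac{w^2-w_{2n}^2}\lambda
\]
is completely monotone. By uniqueness of Laplace transforms and right-continuity, the bracket is non-negative for every $t$.

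(ii) The case $n=1$ is trivial, since at least one jump is needed. Let $n\ge2$, and put
\[
G_\pm=\sum_k\big(P^k(x,x)\pm P^k(x,y)\big)z^k .
\]
The matrix $P$ is symmetric and $P^k(x,x)=P^k(y,y)$, so
\[
G_\pm=\tfrac12\big\langle\one_x\pm\one_y,(I-zP)^{-1}(\one_x\pm\one_y)\big\rangle .
\]
As before, $\rho G_\pm\in\C$ and $w=\sqrt{G_-/G_+}\in\C$. Also
\[
\psi:=\E e^{-\lambda T_{xy}}=\frac{G_+-G_-}{G_++G_-}=\frac{1-w^2}{1+w^2}=O(z^n).
\]
So Lemma \ref{schur} applies with $\ell=n$. Finally,
\[
\frac{\psi_n-\psi}\lambda=\frac12\,(1+\psi)(1+\psi_n)\,\frac{w^2-w_n^2}\lambda
\]
is a product of completely monotone functions, and we conclude as in (i).
\end{proof}

\end{document}
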